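\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TG}{\mathrm{Trop}_{>0}\mathrm{Gr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\title{Positive tropical Pl\"ucker vectors without CAT(0) scaffolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Early and Lam model points of the tropical Grassmannian of $k$-planes by directed graphs called scaffolds, which they expect to be skeleta of nonpositively curved complexes. Positive points have CAT(0) scaffolds when $k\le 3$. We show that this fails for all $k\ge4$ and $n\ge k+2$: an explicit three-parameter family of integer points of $\TG(k,n)$ has no scaffold that is CAT(0) for the metric of the affine building. The proof shows that a CAT(0) scaffold must be tropically convex. If the embedding into the tropical linear space is not required, then every positive integer point has a finite CAT(0) model.
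\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The tropical Grassmannian of $2$-planes is the space of phylogenetic trees \cite{SS04}, and its positive part is the space of planar trees \cite{SW05}. Early--Lam \cite{EL26} proposed an extension of this description to every $k$. A \emph{scaffold} is a directed graph with $n$ marked vertices which embeds into a tropical linear space and recovers its Pl\"ucker coordinates as least sums of distances to $k$ marked vertices.

Their main theorem gives a canonical scaffold for each integer point of $\TG(3,n)$, modulo lineality. It is the skeleton of a CAT(0) complex of equilateral triangles. These complexes are the diskoids of Fontaine--Kamnitzer--Kuperberg \cite{FKK13}, and the CAT(0) condition is dual to the non-elliptic condition defining Kuperberg's web basis \cite{Kup96}.

For general $k$, Early and Lam expect scaffolds, and positive scaffolds in particular, to be skeleta of $(k-1)$-dimensional flag complexes of nonpositive curvature \cite[Section 1]{EL26}. They suggest this as a route to $SL_k$-web bases beyond the case $k=4$ of \cite{GPPSS}. We determine when this expectation holds in the sense in which it holds for $k=2,3$.

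\subsection{The range of CAT(0) scaffolds}
A scaffold $Q$ spans a flag complex $X(Q)$ of dimension at most $k-1$. We give its simplices the shapes that they have in the affine building of $PGL_k$, and call $Q$ a \emph{CAT(0) scaffold} if $X(Q)$ is CAT(0).

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $2\le k<n$. Every integer point of $\TG(k,n)$ has a CAT(0) scaffold, modulo lineality, if and only if $k\le3$ or $n=k+1$.
\end{introthm}

The smallest counterexamples lie in $\TG(4,6)$. They are given by
\[
\pi_{3456}=m_1,\qquad \pi_{1256}=m_2,\qquad \pi_{1234}=m_3\qquad(m_1,m_2,m_3\in\bZ_{>0}),
\]
with all other coordinates zero. In particular, rescaling does not remove the obstruction. Its source is a fact of projective geometry. Three pairwise coplanar lines that span $\mathbb{P}^3$ have a common point, but a matroid need not contain this point. In its absence, the three lines and three planes form a closed geodesic of length less than $2\pi$. Such loops are the \emph{short spindles} of Brady--McCammond \cite{BM10}.

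\subsection{Tropical convexity}
A scaffold may occupy only a small part of the tropical linear space. One short loop in that space is therefore not enough: we must show that no CAT(0) scaffold avoids it.

\begin{introthm}[Theorem \ref{thm:lattice} and Proposition \ref{prop:convex}]\label{intro:convex}
The height cover of a CAT(0) scaffold has joins, and its coordinate map to $\bZ^n$ sends joins to coordinatewise maxima.
\end{introthm}

Hirai \cite{Hir19} described the set of all integer points of a tropical linear space as a lattice. Theorem \ref{intro:convex} says that the curvature condition forces a scaffold to be closed under its join. The local step of the proof is a variant of the relation between bowties and curvature in \cite{BM10}. The global step is Garside's argument \cite{Gar69}, in a setting similar to those of Bessis \cite{Bes06} and Haettel--Huang \cite{HH24}. We prove both steps in the form needed here.

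\subsection{Relation to the affine building}
A \emph{weak scaffold} is not required to embed into the tropical linear space. Early--Lam construct weak scaffolds inside the affine building, using a distance formula of the kind studied by Le--O'Dorney \cite{LO17}. A variant of their construction shows that the embedding condition is essential in Theorem \ref{intro:main}.

\begin{introthm}[Theorem \ref{thm:weak}]\label{intro:weak}
For all $2\le k<n$, every integer point of $\TG(k,n)$ has a finite CAT(0) weak scaffold, modulo lineality.
\end{introthm}

\subsection{Future directions}
The local curvature condition for $k\ge4$ is not specified in \cite{EL26}. Theorem \ref{intro:main} excludes the direct extension of the condition used for $k=3$. It does not address other shapes of simplices, or combinatorial substitutes for the CAT(0) condition. We also leave open whether the weak scaffolds of Theorem \ref{intro:weak} have a canonical replacement.

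\subsection*{Organization of the paper}
\begin{description}
\item[Main part (Sections \ref{sec:def}--\ref{sec:prism})] We recall scaffolds, derive their tropical convexity, and prove Theorem \ref{intro:main}.
\item[Relation to the building (Section \ref{sec:building})] We prove Theorem \ref{intro:weak}.
\item[Proof of the technical statement (Section \ref{sec:proof})] We prove Theorem \ref{thm:lattice}, using only Section \ref{sec:def} and the metric facts (F1)--(F4) listed in Appendix \ref{app}.
\end{description}

\section{Scaffolds and their complexes}\label{sec:def}

\subsection{Tropical Pl\"ucker vectors}
Fix $2\le k<n$. The letter $I$ denotes a $k$-subset of $[n]=\{1,\dots,n\}$. For $t\in\bR^n$ we put $t_I:=\sum_{i\in I}t_i$. We write $e_F$ for the indicator vector of $F\subset[n]$, and $\one:=e_{[n]}$.

By \cite{ALS21,SW21}, a vector $\pi=(\pi_I)_I$ lies in $\TG(k,n)$ if and only if
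\begin{equation}\label{eq:positive}
\pi_{Sac}+\pi_{Sbd}=\min(\pi_{Sab}+\pi_{Scd},\ \pi_{Sad}+\pi_{Sbc})
\end{equation}
for every $(k-2)$-subset $S$ and all $a<b<c<d$ outside $S$. Two vectors agree \emph{modulo lineality} if their difference is $(\lambda_I)_I$ for some $\lambda\in\bR^n$.

For $\pi\in\TG(k,n)$ and $t\in\bR^n$, let $M_t(\pi)$ be the collection of sets $I$ minimizing $\pi_I+t_I$. It is the collection of bases of a matroid \cite{Spe08}. We say that $t$ is \emph{loopless} for $\pi$ if these bases cover $[n]$. This is equivalent to $-t$ lying in the tropical linear space of $\pi$ \cite[Proposition 2.3]{Spe08}.

\subsection{Scaffolds}
We follow \cite[Section 3]{EL26}. Let $Q$ be a finite connected directed graph with vertex set $V$. Assume that it has a \emph{coloring} $c:V\to\bZ/k\bZ$, meaning that $c(w)=c(v)+1$ for every edge $v\to w$. Traversing an edge costs $1$ forwards and $k-1$ backwards. Let $\delta(v,w)$ be the least cost of a path from $v$ to $w$. Then
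\begin{equation}\label{eq:color}
\delta(v,w)\equiv c(w)-c(v)\pmod k.
\end{equation}
Given vertices $z_1,\dots,z_n$, not necessarily distinct, put $b(v):=\frac1k(\delta(v,z_i))_{i\in[n]}$.

\begin{dfn}\label{def:scaffold}
The graph $Q$ with the vertices $z_i$ is a \emph{weak scaffold} for $\pi$ if
\[
\pi_I=-\min_{v\in V}b(v)_I\qquad\text{for all }I.
\]
It is a \emph{scaffold} for $\pi$ if moreover the vectors $b(v)$, $v\in V$, are loopless for $\pi$ and pairwise distinct modulo $\bR\one$.
\end{dfn}

The second condition expresses the embedding into the tropical linear space required of a (strong) scaffold in \cite{EL26}. We assume no planarity, normality or minimality.

\subsection{The complex $X(Q)$ and its links}
For integers $0\le r\le\rho$, set
\[
u_r^\rho:=e_1+\dots+e_r-\tfrac r\rho(e_1+\dots+e_\rho)\in\bR^\rho .
\]
For $r\le s$ we have $\langle u_r^\rho,u_s^\rho\rangle=r(\rho-s)/\rho$. Hence for $0<r\le s<\rho$ the angle $\theta^\rho(r,s)$ between these vectors is acute, and
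\begin{equation}\label{eq:angle}
\cos^2\theta^\rho(r,s)=\frac{r(\rho-s)}{s(\rho-r)}.
\end{equation}
The points $u_0^k,\dots,u_{k-1}^k$ span the alcove of type $\widetilde A_{k-1}$. Their cyclic permutation is an isometry of the alcove.

\begin{dfn}
Two vertices $v,w$ are \emph{adjacent} if $\delta(v,w)+\delta(w,v)=k$. Let $X(Q)$ be the flag complex of this relation. Adjacent vertices have distinct colors, and we identify each simplex with the face of the alcove spanned by the points $u^k_{c(v)}$. We say that $Q$ is \emph{CAT(0)} if the resulting piecewise Euclidean complex is CAT(0).
\end{dfn}

For $k\le3$, adjacency just means being joined by an edge of $Q$. Thus trees, and the CAT(0) planar graphs of \cite{EL26}, are CAT(0) in this sense.

\begin{dfn}
The \emph{height cover} of $Q$ is the poset
\[
P:=\{(v,r)\in V\times\bZ\mid r\equiv c(v)\bmod k\},\qquad (v,r)\le(w,s)\iff s-r\ge\delta(v,w).
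\]
We put $\hgt(v,r):=r$ and $\varphi(v,r):=(v,r+k)$.
\end{dfn}

Let $x<y\le\varphi x$ and $\rho:=\hgt y-\hgt x$. We denote by $\Lambda(x,y)$ the order complex of the open interval $(x,y)$. A chain $p_1<\dots<p_j$ is given the shape of the spherical simplex spanned by the vectors $u^\rho_{\hgt p_i-\hgt x}$. Projecting orthogonally to one of these vectors gives
\begin{equation}\label{eq:join}
\mathrm{Lk}(p,\Lambda(x,y))=\Lambda(x,p)*\Lambda(p,y),
\end{equation}
where $*$ is the spherical join. The metric is unchanged if we reverse the order and measure heights downwards from $y$.

\begin{lem}\label{lem:link}
For $x=(v,r)\in P$, the link of $v$ in $X(Q)$ is $\Lambda(x,\varphi x)$.
\end{lem}

\begin{proof}
A vertex $w\ne v$ has a lift in $(x,\varphi x)$ exactly when it is adjacent to $v$, and this lift is $(w,r+\delta(v,w))$. Two such lifts whose heights differ by $d\in\{1,\dots,k-2\}$ are comparable if the vertices are adjacent, by \eqref{eq:color}. Conversely, $x<p<q<\varphi x$ implies $p<q<\varphi p$, so the vertices are adjacent. The metrics agree by the cyclic symmetry of the alcove.
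\end{proof}

\section{Tropical convexity of CAT(0) scaffolds}\label{sec:convex}

\begin{thm}[Proof in Section \ref{sec:proof}]\label{thm:lattice}
If $Q$ is CAT(0), then any two elements $x,y\in P$ have a least upper bound $x\vee y$.
\end{thm}

\subsection{Coordinates}
In this section $\omega$ is an integer point of $\TG(k,n)$, and $Q$ is a CAT(0) scaffold for a vector $\pi$ with $\pi_I=\omega_I-\lambda_I$. For $x=(v,r)\in P$ define $t(x)\in\bR^n$ by
\[
t(x)_i:=\frac{r+\delta(v,z_i)}k-\lambda_i .
\]
Then $t(\varphi x)=t(x)+\one$ and
\begin{equation}\label{eq:t}
\omega_I+t(x)_I=r+\Bigl(b(v)_I-\min_{w\in V}b(w)_I\Bigr).
\end{equation}
By \eqref{eq:color}, the right-hand side is an integer. Since $n>k$, it follows that the coordinates of $t(x)$ are all congruent modulo $\bZ$ to one fraction $s/k$. This class does not depend on $x$, again by \eqref{eq:color}. Subtracting $s$ from all colors and heights, we may assume that $t(P)\subset\bZ^n$.

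Definition \ref{def:scaffold} and \eqref{eq:t} give three properties:
\begin{enumerate}
\item[(T1)] The map $t$ is injective.
\item[(T2)] Each $t(x)$ is loopless for $\omega$.
\item[(T3)] For each $I$ there is $x\in P$ with $I\in M_{t(x)}(\omega)$.
\end{enumerate}

\begin{prop}\label{prop:convex}
We have $t(x\vee y)=\max(t(x),t(y))$, the maximum being taken coordinatewise. Moreover $x\le y$ if and only if $t(x)\le t(y)$.
\end{prop}

\begin{proof}
The map $t$ preserves the order by the triangle inequality. Fix $i$ and put $N:=\max(t(x)_i,t(y)_i)$. Then $\hat z:=(z_i,k(N+\lambda_i))$ belongs to $P$, and $t(p)_i\le N$ is equivalent to $p\le\hat z$. Both $x$ and $y$ satisfy this condition, hence so does $x\vee y$. This proves the formula.

If $t(x)\le t(y)$, then $t(x\vee y)=t(y)$. By (T1) we get $x\vee y=y$.
\end{proof}

\subsection{Forced vertices}

\begin{lem}\label{lem:forced}
Let $w\in\bZ^n$. Suppose that each $j\in[n]$ lies in a $(k+1)$-set $C$ all of whose $k$-subsets belong to $M_w(\omega)$. Then $w\in t(P)$.
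\end{lem}

\begin{proof}
Fix $j$ and $C$, and put $I:=C\setminus\{j\}$. By (T3), choose $x$ with $I\in M_{t(x)}(\omega)$. We claim that $d:=t(x)-w$ attains its maximum at $j$.

For $i\in I$, both $I$ and $I':=C\setminus\{i\}$ are minimizers for $w$, and $I$ is a minimizer for $t(x)$. Hence $d_I\le d_{I'}$, that is, $d_i\le d_j$.

Let $l\notin I$. By (T2), $l$ is not a loop of the matroid $M_{t(x)}(\omega)$. So there is $i\in I$ such that $I'':=(I\setminus\{i\})\cup\{l\}$ is a basis. Both $I$ and $I''$ are minimizers for $t(x)$, and $I$ is a minimizer for $w$. Hence $d_{I''}\le d_I$, which gives $d_l\le d_i\le d_j$. The claim follows.

Now $x_j:=\varphi^{-d_j}x$ satisfies $t(x_j)\le w$, with equality in the coordinate $j$. Proposition \ref{prop:convex} gives $t(x_1\vee\dots\vee x_n)=w$.
\end{proof}

\section{Prism points and their short geodesics}\label{sec:prism}

Until the statement of Theorem \ref{thm:main} we assume $k\ge4$ and $n\ge k+2$.

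\subsection{Definition and positivity}
Put
\[
A_1:=\{1,2\},\quad A_2:=\{3,4\},\quad A_3:=\{5,\dots,n\},\qquad H_l:=[n]\setminus A_l,
\]
and $(\rho_1,\rho_2,\rho_3):=(k-1,k-1,3)$. Define $\omega^l_I:=\max(|I\cap H_l|-\rho_l,0)$. Thus $\omega^1$, $\omega^2$ and $\omega^3$ are the indicator functions of the conditions $I\cap A_1=\emptyset$, $I\cap A_2=\emptyset$ and $I\supset\{1,2,3,4\}$, respectively.

\begin{dfn}
A \emph{prism point} is a vector $\omega=m_1\omega^1+m_2\omega^2+m_3\omega^3$ with $m_l\in\bZ_{>0}$.
\end{dfn}

\begin{lem}\label{lem:positive}
Every prism point lies in $\TG(k,n)$.
\end{lem}

\begin{proof}
The three sums in \eqref{eq:positive} correspond to the three pairings of $\{a,b,c,d\}$. For $\omega^l$ they are equal unless exactly two of $a,b,c,d$ lie in $H_l$ and $|S\cap H_l|=\rho_l-1$. In this case call $l$ \emph{active}. Then the pairing that keeps these two elements together exceeds the other two by $1$. This is not the pairing $ac|bd$, because $H_l$ is a cyclic interval.

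It suffices to check that all active indices select the same pairing. For $l=1,2$, activity forces $A_l\subset\{a,b,c,d\}$, and the selected pairing has $A_l$ as a pair. If $1$ and $2$ are active, both select $12|34$. If $3$ and some $l\in\{1,2\}$ are active, then $\{a,b,c,d\}\cap H_3=A_l$, and the selected pairings agree again.
\end{proof}

\subsection{The prism matroid}
Choose a line $\ell\subset\bR^k$ and subspaces $V_1,V_2,V_3\supset\ell$ of dimensions $2,2,k-2$ with $\bR^k/\ell=\bigoplus_lV_l/\ell$. For each $i\in A_l$ choose a generic vector of $V_l$. Let $M$ be the matroid of these $n$ vectors. Each $A_l$ is a flat of rank $\dim V_l$, and each $H_l$ is a flat of rank $\rho_l$.

A subset of $A_l$ has $\ell$ in its span exactly when it has at least $\dim V_l$ elements. If $s$ of the three sets $I\cap A_l$ have this property, then
\[
\rk I=\sum_l\min(|I\cap A_l|,\dim V_l)-\max(s-1,0).
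\]
Up to exchanging $A_1$ and $A_2$, this gives the following values.
\[
\begin{array}{c|cccccc}
(|I\cap A_1|,|I\cap A_2|)&(0,0)&(1,0)&(2,0)&(1,1)&(2,1)&(2,2)\\ \hline
k-\rk I&2&1&1&0&0&1
\end{array}
\]
Hence $k-\rk I=\omega^1_I+\omega^2_I+\omega^3_I$. In particular a prism point $\omega$ vanishes on the bases of $M$ and satisfies $\omega_I\ge k-\rk I$.

\begin{lem}\label{lem:flat}
If $-e_F$ is loopless for a prism point $\omega$, then $F$ is a flat of $M$.
\end{lem}

\begin{proof}
A basis $I$ of $M$ containing a basis of $F$ has $\omega_I-|I\cap F|=-\rk F$. Suppose that $i\notin F$ lies in the closure of $F$. Every $I\ni i$ satisfies $\rk I\le\rk F+|I\setminus F|-1$, and so
\[
\omega_I-|I\cap F|\ge k-\rk I-|I\cap F|\ge1-\rk F .
\]
Thus no minimizer contains $i$, a contradiction.
\end{proof}

\subsection{A short closed geodesic}
For a loopless matroid $N$ of rank $\rho$, let $\Delta(N)$ be the order complex of its nonempty proper flats. We metrize it by assigning the vector $u_F:=u^\rho_{\rk F}$ to a flat $F$. As in \eqref{eq:join}, the link of $F$ is $\Delta(N|F)*\Delta(N/F)$. We write points of a simplex as unit vectors $p=\sum_Fa_Fu_F$ with $a_F\ge0$. For a nonempty proper flat $G$, set
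\[
\gamma_G(p):=\frac1{|u_G|}\sum_Fa_F\Bigl(\rk F+\rk G-\rk(F\cup G)-\frac{\rk F\,\rk G}\rho\Bigr).
\]

\begin{lem}\label{lem:lipschitz}
We have $|\gamma_G|\le1$, and every path from $G$ to $p$ in $\Delta(N)$ has length at least $\arccos\gamma_G(p)$.
\end{lem}

\begin{proof}
Let $F_0\subset\dots\subset F_\rho$ be a complete flag of flats. By submodularity, $\rk F_j+\rk G-\rk(F_j\cup G)$ increases from $0$ to $\rk G$ in steps of $0$ or $1$. Let $J\subset[\rho]$ be the set of steps at which it increases. On the corresponding simplex, $\gamma_G$ is the inner product with the unit vector in the direction of $e_J-\frac{|J|}\rho e_{[\rho]}$. So $\arccos\gamma_G$ is $1$-Lipschitz on each maximal simplex. It is continuous and vanishes at $G$.
\end{proof}

\begin{prop}\label{prop:hexagon}
The hexagon $\Gamma=(A_1,H_3,A_2,H_1,A_3,H_2)$ is a closed local geodesic in $\Delta(M)$ of length less than $2\pi$.
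\end{prop}

\begin{proof}
By (F1) and (F3), for the first assertion we must show that the two neighbors of each vertex are at distance at least $\pi$ in the appropriate join factor of its link.

\emph{The vertex $A_l$.} The contraction $M/A_l$ is represented in $\bigoplus_{j\ne l}V_j/\ell$. The two neighbors become flats $G,G'$ whose union is the ground set and whose ranks add up to the total rank. Therefore $\gamma_G(G')=-1$, and Lemma \ref{lem:lipschitz} applies.

\emph{The vertex $H_l$.} Work in $N=M|H_l$, of rank $\rho=\rho_l\ge3$. The neighbors are flats $A$ and $B$ of ranks $\rho-1$ and $2$. Explicitly, $(A,B)$ is $(A_3,A_2)$, $(A_3,A_1)$ or $(A_1,A_2)$. The span of a flat $F\subsetneq A$ does not contain $\ell$, so it meets the span of $B$ trivially. Thus $\rk(F\cup B)=\rk F+2$.

A path from $A$ to $B$ has to leave the open star of $A$. It therefore passes through a point $p=\sum a_Fu_F$ in which only flats $F\subsetneq A$ occur. With $\tau:=\sum a_F\rk F/\rho>0$, we have
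\[
\gamma_A(p)=\tau\sqrt{\frac\rho{\rho-1}},\qquad \gamma_B(p)=-\tau\sqrt{\frac{2\rho}{\rho-2}}\le-\gamma_A(p).
\]
By Lemma \ref{lem:lipschitz}, the path has length at least $\arccos\gamma_A(p)+\arccos\gamma_B(p)\ge\pi$.

\emph{The length.} The length of $\Gamma$ is $2(\theta_1+\theta_2+\theta_3)$, where
\[
\theta_1=\theta^k(k-2,k-1),\qquad\theta_2=\theta^k(2,3),\qquad\theta_3=\theta^k(2,k-1).
\]
By \eqref{eq:angle},
\[
\cos^2\theta_1=\frac{k-2}{2(k-1)},\qquad\cos^2\theta_2=\frac{2(k-3)}{3(k-2)},\qquad\cos^2\theta_3=\frac2{(k-1)(k-2)}.
\]
Consequently
\[
\cos(\theta_1+\theta_2)+\cos\theta_3=\frac{\sqrt{2(k-2)(k-3)}-k+2\sqrt3}{\sqrt{6(k-1)(k-2)}}.
\]
The numerator is at least $(k-3)-k+2\sqrt3>0$. Since the three angles are acute, we conclude that $\theta_1+\theta_2<\pi-\theta_3$.
\end{proof}

For $k=4$ the length is $6\arccos(1/\sqrt3)$, or about $328^\circ$.

\subsection{Proof of the main theorem}

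\begin{thm}\label{thm:main}
Let $k\ge4$ and $n\ge k+2$. A vector that agrees with a prism point modulo lineality has no CAT(0) scaffold. If $k\le3$ or $n=k+1$, then every integer point of $\TG(k,n)$ has a CAT(0) scaffold modulo lineality.
\end{thm}

\begin{proof}
Suppose that $Q$ is a CAT(0) scaffold for a vector that agrees with the prism point $\omega$ modulo lineality. By Lemma \ref{lem:positive}, the results of Section \ref{sec:convex} apply.

We first show that $w^l:=-m_le_{H_l}$ lies in $t(P)$. We have
\[
\omega_I+w^l_I=-m_l\min(|I\cap H_l|,\rho_l)+\sum_{j\ne l}m_j\omega^j_I\ge-m_l\rho_l,
\]
with equality if $|I\cap H_l|\ge\rho_l$ and $\omega^j_I=0$ for both $j\ne l$. Consider the $(k+1)$-sets $C$ for which $(|C\cap A_1|,|C\cap A_2|,|C\cap A_3|)$ equals
\[
(1,2,k-2)\ \text{ if }l=1,\qquad(2,1,k-2)\ \text{ if }l=2,\qquad(2,2,k-3)\ \text{ if }l=3.
\]
Every $k$-subset of such a set satisfies the conditions for equality. For each $l$ these sets cover $[n]$. So Lemma \ref{lem:forced} gives $w^l\in t(P)$.

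By Proposition \ref{prop:convex}, there is $o\in P$ with $t(o)=\max(w^1,w^2,w^3)=0$. Hence $-\one\in t(P)$. It follows that $t(P)$ contains
\[
-e_{H_l}=\max(w^l,-\one),\qquad -e_{A_l}=\max(-e_{H_i},-e_{H_j})\qquad(\{i,j,l\}=\{1,2,3\}).
\]
Every element $p$ of the open interval $(\varphi^{-1}o,o)$ has $t(p)=-e_{F(p)}$ for a nonempty proper subset $F(p)$, and this is a flat by (T2) and Lemma \ref{lem:flat}. By Proposition \ref{prop:convex}, the map $F$ identifies the interval with a family of flats ordered by reverse inclusion. This family contains the six vertices of $\Gamma$.

Next we compare the metrics. Let $p<q$ be elements of the interval. Each height difference in the chain $\varphi^{-1}o<p<q<o$ is at most $k-2$. By \eqref{eq:color} it equals the corresponding value of $\delta$, which is realized by forward edges only. So the chain refines to one with $k$ steps of height $1$. Its $k-1$ interior elements give a strictly decreasing chain of nonempty proper flats, whose ranks must be $k-1,\dots,1$. Thus $\rk F(p)=\hgt o-\hgt p$, and likewise for $q$.

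After removing its isolated vertices, $\Lambda(\varphi^{-1}o,o)$ is therefore a subcomplex of $\Delta(M)$, with the same shapes of simplices, and it contains $\Gamma$. By Proposition \ref{prop:hexagon} it has a closed local geodesic of length less than $2\pi$. But it is CAT(1), by Lemma \ref{lem:link} and (F1). This contradicts (F2).

For the second assertion, the case $k=2$ is the description by trees in \cite{SS04} and \cite[Section 3]{EL26}. For $k=3$, Early--Lam show that every integer point is modeled, modulo lineality, by a CAT(0) planar graph which is a strong scaffold \cite[Theorem 1.1 and Section 3]{EL26}. If $n=k+1$, every vector is zero modulo lineality, and a single vertex is a scaffold.
\end{proof}

\section{CAT(0) weak scaffolds in the building}\label{sec:building}

\begin{thm}\label{thm:weak}
Every integer point $\pi\in\TG(k,n)$ has a CAT(0) weak scaffold, modulo lineality.
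\end{thm}

\begin{proof}
\emph{Realization over a local field.} The Grassmannian has a cluster consisting of Pl\"ucker coordinates $p_J$ \cite{Sco06}. Every Pl\"ucker coordinate $p_I$ is a Laurent polynomial in these with positive integer coefficients \cite{LS15}. Since $\pi$ is positive, $\pi_I$ is the tropicalization of this polynomial evaluated at $(\pi_J)_J$.

Let $K=\mathbb{F}_q((\varpi))$, with ring of integers $\cO$. For a large prime $q$, we can choose $c_J\in\mathbb{F}_q^\times$ at which none of the finitely many initial forms vanishes. Setting $p_J=c_J\varpi^{\pi_J}$ gives vectors $v_1,\dots,v_n\in K^k$ whose maximal minors have valuations $\pi_I$.

\emph{The graph.} For an $\cO$-lattice $L\subset K^k$, let $\hgt L$ be the valuation of the determinant of a basis. Fix $R\ge1$. Say that $L$ lies in the \emph{window} $a\in\bZ$ if
\[
\varpi^{a+R}\cO^k\subset L\subset\varpi^a\cO^k .
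\]
The vertices of $Q$ are the homothety classes of lattices lying in some window. There are finitely many. Draw an edge $[L]\to[L']$ when $L'\subset L$ has colength $1$, and color $[L]$ by $\hgt L$.

We claim that $\delta([L],[L'])$ is the least colength in $L$ of a sublattice homothetic to $L'$. It is at least this number, since a forward step passes to a sublattice of colength $1$ and a backward step to one of colength $k-1$. Conversely, let $L\supset L'$ lie in the windows $a$ and $b$. If $b\le a$, then both lie in the window $a$, as does any composition series between them. If $b>a$, then $L\cap\varpi^{a+1}\cO^k$ contains $L'$ and lies in both windows $a$ and $a+1$. The claim follows by induction on $b-a$.

\emph{Curvature.} By the claim, $X(Q)$ is the full subcomplex of the affine building of $PGL_k(K)$ on the vertices of $Q$. View the building as the space of homothety classes of norms on $K^k$, and let $\nu_0$ be the norm with unit ball $\cO^k$. Consider
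\[
f(\nu):=\sup_{v\ne0}\log_q\frac{\nu(v)}{\nu_0(v)}+\sup_{\xi\ne0}\log_q\frac{\nu^*(\xi)}{\nu_0^*(\xi)},
\]
where $\xi$ runs over linear forms and $\nu^*$ is the dual norm. On every apartment $f$ is a supremum of affine functions, so $f$ is convex. On an apartment with origin $\nu_0$ and standard coordinates $(s_i)$, it equals $\max_{i,j}(s_i-s_j)$. Hence $\{f\le R\}$ is a convex subcomplex, and its vertices are those of $Q$. So it equals $X(Q)$. Since the building is CAT(0), so is $X(Q)$.

\emph{Marked vertices.} Put $L_I:=\bigoplus_{i\in I}\cO v_i$, so that $\hgt L_I=\pi_I$. Choose $N$ with $\varpi^N\cO^k\subset L_I$ for all $I$. Let $L_i:=\cO v_i+\varpi^N\cO^k$ and $z_i:=[L_i]$. Take $R$ so large that all $z_i$ and all $[L_I]$ are vertices of $Q$.

Given a vertex $[L]$, let $s_i$ be the least integer with $\varpi^{s_i}L_i\subset L$. The vectors $\varpi^{s_i}v_i$ lie in $L$, so $\pi_I+s_I\ge\hgt L$. Therefore
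\[
\sum_{i\in I}\delta([L],z_i)=\sum_{i\in I}\hgt L_i+k(s_I-\hgt L)\ge\sum_{i\in I}\hgt L_i-k\pi_I,
\]
with equality for $L=L_I$. Thus $Q$ is a weak scaffold for $\bigl(\pi_I-\frac1k\sum_{i\in I}\hgt L_i\bigr)_I$.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:proof}

Throughout this section $Q$ is CAT(0).

\subsection{Local joins}
By Lemma \ref{lem:link}, \eqref{eq:join} and (F1), the complex $\Lambda(x,y)$ is CAT(1) whenever $x<y\le\varphi x$.

\begin{lem}\label{lem:ball}
For $c\in(x,y)$, the subcomplex $B(c)\subset\Lambda(x,y)$ spanned by $(x,c]$ is convex.
\end{lem}

\begin{proof}
We use induction on $\hgt y-\hgt x$. Consider a point in an open simplex $p_1<\dots<p_j$ of $B(c)$. Its space of directions in $\Lambda(x,y)$ is $Z*\Lambda(p_j,y)$, where
\[
Z=S^{j-2}*\Lambda(x,p_1)*\dots*\Lambda(p_{j-1},p_j).
\]
The directions pointing into $B(c)$ form $Z*B'$, where $B'\subset\Lambda(p_j,y)$ is spanned by $(p_j,c]$. The set $B'$ is empty if $p_j=c$, and otherwise it is convex by induction. Hence $B(c)$ is locally convex by (F4).

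Every point of $B(c)$ lies in a simplex containing $c$, at distance less than $\pi/2$ from $c$. So a shortest path within $B(c)$ between two of its points has length less than $\pi$. It is a local geodesic of $\Lambda(x,y)$, and therefore the unique geodesic by (F2).
\end{proof}

\begin{lem}\label{lem:local}
Each interval $[x,\varphi x]$ is a lattice.
\end{lem}

\begin{proof}
The interval is finite and bounded, so it suffices to construct meets. Let $c,d\in(x,\varphi x)$. If $K:=B(c)\cap B(d)$ is empty, their meet is $x$. Otherwise $K$ is convex by Lemma \ref{lem:ball}. Let $a$ be a maximal vertex of $K$.

A point $p\in K$ near $a$ lies in a simplex whose largest vertex is $a$, and this simplex spans a simplex with $c$. Formula \eqref{eq:angle} gives
\[
\cos\theta^k(r,s)\cos\theta^k(s,s')=\cos\theta^k(r,s')\qquad(r\le s\le s').
\]
By linearity, $\cos\mathrm{dist}(p,c)=\cos\mathrm{dist}(p,a)\cos\mathrm{dist}(a,c)$. Thus $a$ is a strict local minimum of $\mathrm{dist}(\cdot,c)$ on $K$. This function is convex on $K$ by (F2), so it has at most one strict local minimum. Hence $K$ has a unique maximal vertex, which is the meet of $c$ and $d$.
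\end{proof}

Write $x\preceq y$ if $x\le y\le\varphi x$, and let $\vee_x$ be the join in $[x,\varphi x]$. If $x\preceq p$ and $y,y'\in[p,\varphi x]$, then
\begin{equation}\label{eq:compatible}
y\vee_xy'=y\vee_py',
\end{equation}
because $[p,\varphi x]$ is an interval in both lattices.

\subsection{From local to global joins}
A \emph{path} is a sequence $x_0\preceq x_1\preceq\dots\preceq x_m$, in which we ignore repeated entries. Its \emph{height} is $\hgt x_m-\hgt x_0$. By the definition of $\delta$ and \eqref{eq:color}, there is a path from $x$ to $y$ if and only if $x\le y$.

A \emph{move} inserts or deletes an entry $x_i$ with $x_{i-1}\preceq x_{i+1}$. Let $\equiv$ be the equivalence relation generated by moves, and let $\mathcal C$ be the category of equivalence classes of paths. We compose paths from left to right.

\begin{lem}\label{lem:garside}
Let $x\preceq y$, $x\preceq y'$ and $u:=y\vee_xy'$. If $(x,y)\alpha\equiv(x,y')\alpha'$, then there is a path $\beta$ such that $\alpha\equiv(y,u)\beta$ and $\alpha'\equiv(y',u)\beta$.
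\end{lem}

\begin{proof}
This is clear if $y=x$ or $y'=x$. Otherwise we use induction on the height, and then on the number of moves. If there is at most one move, then either $y=y'$ and $\alpha\equiv\alpha'$, or, up to symmetry, $y\preceq y'$ and $\alpha=(y,y')\alpha'$. In both cases we take $\beta=\alpha'$.

If there are more moves, choose an intermediate path $(x,p)\eta$ with $p\ne x$. Put $s:=y\vee_xp$ and $s':=y'\vee_xp$. By induction on the number of moves,
\[
\alpha\equiv(y,s)\beta_1,\qquad(p,s)\beta_1\equiv\eta\equiv(p,s')\beta_2,\qquad\alpha'\equiv(y',s')\beta_2
\]
for some $\beta_1,\beta_2$. The path $\eta$ has smaller height. So there is $\zeta$ with $\beta_1\equiv(s,w)\zeta$ and $\beta_2\equiv(s',w)\zeta$, where $w:=s\vee_ps'$. By \eqref{eq:compatible}, $w=u\vee_xp$. All these elements lie in $[x,\varphi x]$, and hence
\[
\alpha\equiv(y,w)\zeta\equiv(y,u)(u,w)\zeta,\qquad\alpha'\equiv(y',w)\zeta\equiv(y',u)(u,w)\zeta.\qedhere
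\]
\end{proof}

Two paths $(x_{i,0})_i$ and $(x_{0,j})_j$ with the same starting point can be completed to a rectangular grid by the rule
\begin{equation}\label{eq:grid}
x_{i+1,j+1}:=x_{i+1,j}\vee_{x_{i,j}}x_{i,j+1}.
\end{equation}
Its rows and columns are paths, and each square commutes in $\mathcal C$.

\begin{lem}\label{lem:parallel}
Any two paths with the same endpoints are equivalent.
\end{lem}

\begin{proof}
Lemma \ref{lem:garside} with $y=y'$ shows that $\mathcal C$ is left cancellative. The same argument for the opposite order shows that it is right cancellative. By \eqref{eq:grid}, two morphisms with the same source have a common right multiple. Ore's theorem says that a category with these properties embeds into its enveloping groupoid \cite[Chapter II, Section 3]{DDGKM}.

This groupoid is the edge-path groupoid of the simplicial complex $Y$ whose simplices are the chains $x_0<\dots<x_j\le\varphi x_0$. It remains to show that $Y$ is simply connected.

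Forgetting heights gives a simplicial map $Y\to X(Q)$. Let $\sigma$ be a closed simplex of $X(Q)$ with $m$ vertices. By \eqref{eq:color}, the elements of $P$ above $\sigma$ form a chain isomorphic to $\bZ$, on which $\varphi$ is the shift by $m$. The preimage of $\sigma$ is the union of the simplices on $m+1$ consecutive elements, so it is contractible. By Quillen's fiber lemma \cite[Proposition 1.6]{Qui78}, the map is a homotopy equivalence. Finally, $X(Q)$ is contractible because it is CAT(0).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $y,y'\in[x,\varphi x]$, and let $z\in P$ be an upper bound of both. There are paths from $x$ to $z$ with first steps $(x,y)$ and $(x,y')$. They are equivalent by Lemma \ref{lem:parallel}, so $y\vee_xy'\le z$ by Lemma \ref{lem:garside}. Thus local joins are least upper bounds in $P$.

Arbitrary $y,y'\in P$ have a common lower bound, since $Q$ is connected. Choose paths from it to $y$ and $y'$, and form the grid \eqref{eq:grid}. By induction on $i+j$, every common upper bound of $y$ and $y'$ lies above each $x_{i,j}$. The last corner of the grid is therefore $y\vee y'$.
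\end{proof}

\appendix
\section{Facts from metric geometry}\label{app}

We use the following standard facts about finite piecewise Euclidean and piecewise spherical complexes. See \cite[Chapters I.5, I.7, II.1--II.3 and II.5]{BH99}. A subset is \emph{$\pi$-convex} if it contains every geodesic of length less than $\pi$ between its points.

\begin{enumerate}
\item[(F1)] Links in a CAT(0) piecewise Euclidean complex, or in a CAT(1) piecewise spherical complex, are CAT(1). The factors of a CAT(1) spherical join are CAT(1). Two points at distance $d$ in one factor are at distance $\min(d,\pi)$ in the join.
\item[(F2)] In a CAT(1) space, a local geodesic of length less than $\pi$ is the unique geodesic between its endpoints. In particular there is no closed local geodesic of length less than $2\pi$. The distance from a point is a convex function on the open ball of radius $\pi/2$ around it.
\item[(F3)] An edge path is locally geodesic at a vertex if and only if its two directions there are at distance at least $\pi$ in the link.
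\item[(F4)] A small ball around a point of a piecewise spherical complex is a spherical cone over the space of directions. Joins of $\pi$-convex subsets are $\pi$-convex, and the cone over a $\pi$-convex subset is convex near its apex.
\end{enumerate}

\end{document}
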